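# On Pleijel's theorem for arbitrary smooth sub-Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pleijel's improvement of Courant's nodal bound for every smooth sub-Laplacian on a closed manifold of dimension at least two, outside a set of energies of arbitrarily small relative measure. We assume neither equiregularity, nor analyticity, nor a Weyl law. The proof does not use a Faber–Krahn inequality.

## Introduction

Let $\Delta$ be the Laplacian of a closed Riemannian manifold, and let $\nu_k$ be the largest number of nodal domains of an eigenfunction for the $k$-th eigenvalue. Courant's theorem says that $\nu_k\le k$. In dimension at least two, Pleijel [Pl] for plane domains and Bérard and Meyer [BM] for manifolds proved that
$$\limsup_{k\to\infty}\nu_k/k<1.\tag{1}$$
Their proofs compare the constant in Weyl's law with the constant in the Faber–Krahn inequality.

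Eswarathasan and Letrouit [EL, Section 1.5.1] asked for an analogue for sub-Laplacians. For equiregular structures, Frank and Helffer [FH1] showed that (1) follows from the same comparison on the tangent groups. They verified this comparison on all but four of the groups $\mathbb H_n\times\mathbb R^k$. Further cases are treated in [Qi] and [FH2]. For a general smooth structure, the growth of the eigenvalues can be governed by the singular set, see [CHT], and neither of the two constants is available.

In this article we allow any smooth vector fields satisfying Hörmander's condition. Theorem A gives a bound $\nu_k\le(1-c)k$ whenever the eigenvalue avoids a set of relative measure $\varepsilon$, with $c>0$ depending on $\varepsilon$. This falls short of (1), which we do not prove in this generality. To our knowledge, no Pleijel-type bound was known for all smooth sub-Laplacians.

In place of the Faber–Krahn inequality we use the fact that any two linear combinations of disjointly supported functions have zero Wronskian. If Courant's bound is nearly attained, then many such combinations are approximate eigenfunctions, and unique continuation forces them to be nearly proportional on large sets. On a nilpotent group of dimension at least two, this is incompatible with the decay of the spectral measure. To pass from manifolds to groups we use the limits of isotropy algebras studied by Mohsen [Mo1, Mo2], which are related to the cone of Helffer and Nourrigat [HN].

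**Structure of the paper.**

- In Section 1, we state the results.
- In Section 2, we prove a packing bound on nilpotent groups.
- In Section 3, we show that near every point and at every small scale, some part of the manifold resembles a nilpotent group.
- In Section 4, we prove the nodal bound.

## 1. Sub-Laplacians and the nodal bound

**Setting.** Let $M$ be a closed connected manifold of dimension $n\ge2$ with a smooth positive density $\mu$. Let $X_1,\dots,X_m$ be smooth real vector fields whose brackets of length at most $s$ span $TM$. We write $\nabla u=(X_1u,\dots,X_mu)$ and
$$H^1=\{u\in L^2:\nabla u\in L^2\},\qquad \Delta=\sum_iX_i^*X_i.$$
The eigenvalues of $\Delta$ are $\lambda_1\le\lambda_2\le\cdots$, and $N(\lambda)=\#\{k:\lambda_k\le\lambda\}$. We denote by $\nu_k$ the largest number of nodal domains of a real eigenfunction with eigenvalue $\lambda_k$.

**Packings.** A *packing at level $\lambda$* is a family of nonzero real functions $u_1,\dots,u_p\in H^1$ such that
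$$u_au_b=0\ \text{ a.e. for }a\ne b,\qquad \|\nabla u_a\|^2\le\lambda\|u_a\|^2.$$
Let $P(\lambda)$ be the largest possible $p$. Recall that $\nabla u=0$ almost everywhere on $\{u=0\}$. Hence $\|\nabla v\|^2\le\lambda\|v\|^2$ on the span of a packing, and $P(\lambda)\le N(\lambda)$. The restrictions of an eigenfunction to its nodal domains form a packing [FH1, Section 2], so
$$\nu_k\le P(\lambda_k).$$

**Theorem A.** *For every $\varepsilon>0$ there exist $c>0$ and $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$, the inequality*
$$P\big((1+c)\lambda\big)\le(1-c)\,N\big((1-c)\lambda\big)\tag{2}$$
*holds for all $\lambda\in[\Lambda,2\Lambda]$ outside a set of measure at most $\varepsilon\Lambda$. If (2) holds, then $\nu_k\le(1-c)k$ whenever $(1-c)\lambda<\lambda_k\le(1+c)\lambda$.*

The last assertion is immediate, since $k>N((1-c)\lambda)$.

**Corollary 1.1.** *Let $0<\varepsilon<1$.*

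1. *There is $c>0$ such that, for large $\Lambda$, the interval $[\Lambda,(1+\varepsilon)\Lambda]$ contains at least $cN(2\Lambda)$ eigenvalues $\lambda_k$ with $\nu_k\le(1-c)k$. In particular, these $k$ have positive lower density.*
2. *Suppose that $N(t\lambda)/N(\lambda)\to t^\alpha$ as $\lambda\to\infty$, for some $\alpha>0$ and all $t>0$. Then, for some $c>0$, the set $\{k:\nu_k\le(1-c)k\}$ has lower density at least $1-\varepsilon$.*

The second part applies to any Weyl law of the form $N(\lambda)\sim C\lambda^\alpha(\log\lambda)^\beta$.

**Model groups.** A *model group* is a simply connected nilpotent Lie group $G$ of dimension at least two, together with left invariant vector fields $Y_1,\dots,Y_m$ which generate its Lie algebra $\mathfrak g$. No dilations are assumed.

Let $L=-\sum Y_i^2$, and let $e(\lambda)$ be the value on the diagonal of the kernel of $1_{[0,\lambda]}(L)$. For a compact set $\Omega\subset G$, let $P(\Omega,\lambda)$ be the largest size of a packing at level $\lambda$ supported in $\Omega$. We call a sequence of compact sets $\Omega_l$ of positive measure *Følner* if $|\Omega_lK|/|\Omega_l|\to1$ for every compact $K$ containing $1$. Here $|\cdot|$ is Haar measure.

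**Theorem B.** *Let $G$ be a model group. For almost every $\lambda>0$ there is $\eta>0$ such that, for every Følner sequence and all large $l$,*
$$P(\Omega_l,\lambda+\eta)\le(e(\lambda)-\eta)\,|\Omega_l|.$$

**Example 1.2.** Non-homogeneous operators $L$ do occur as limits. Near $0\in\mathbb R^3$, take
$$X_1=\partial_x,\qquad X_2=\partial_y+x\partial_z,\qquad X_3=f\,\partial_z,$$
where $f$ is smooth, positive away from $0$, and vanishes at $0$. Rescale around points $p_j\to0$ at the scales $r_j=f(p_j)$. The limit is the Heisenberg group with a Riemannian Laplacian.

## 2. Packings on nilpotent groups

In this section $G$ is a model group, $\nabla=(Y_1,\dots,Y_m)$, and $B(R)$ is the open Carnot–Carathéodory ball centred at $1$. Since $G$ has polynomial growth, we can fix radii $R_l>l$ with
$$|B(R_l+l)|\le(1+1/l)\,|B(R_l-l)|.\tag{3}$$
The closed balls of radius $R_l$ form a Følner sequence, and so do those of radius $R_l-l$.

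**Spectral kernels.** The heat kernel $h_\tau$ of $L$ is a Schwartz function [VSC, Chapter IV]. Let $I\subset[0,\infty)$ be a bounded Borel set and put $E(I)=1_I(L)$. It follows that $DE(I)$ is bounded on $L^2$ for every left invariant differential operator $D$. Moreover $E(I)$ has a smooth real symmetric kernel $k_I(x^{-1}y)$, with $k_I$ in the range of $E(I)$. Since $E(I)^2=E(I)$,
$$k_I(g)=\int_Gk_I(yg)\,k_I(y)\,dy.\tag{4}$$
Thus $k_I$ is positive definite and vanishes at infinity, and $e(I):=k_I(1)=\|k_I\|^2$. Also $\|\nabla k_I\|^2\le(\sup I)\,e(I)$. By (4), $k_I$ is therefore Lipschitz with constant $(\sup I)^{1/2}e(I)$.

The following counting argument is due to Landau [La].

**Lemma 2.1.** *Let $\Omega_l$ be Følner and $0<\varepsilon<1$. The operator $T=1_{\Omega_l}E(I)1_{\Omega_l}$ has $(e(I)+o(1))|\Omega_l|$ eigenvalues larger than $\varepsilon$.*

*Proof.* We have $0\le T\le1$ and $\operatorname{Tr}T=e(I)|\Omega_l|$. By dominated convergence,
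$$\operatorname{Tr}T^2=\int|k_I(g)|^2\,|\Omega_l\cap\Omega_lg^{-1}|\,dg=(e(I)+o(1))|\Omega_l|.$$
The lemma follows because $|1_{\{t>\varepsilon\}}-t|\le C_\varepsilon\,t(1-t)$ on $[0,1]$. ∎

**Regular energies.** We use the following facts from the orbit method [CG, Chapters 3 and 4]. Let $\pi_\ell$ be the representation attached to $\ell\in\mathfrak g^*$. In the standard realization on $L^2(\mathbb R^d)$, its smooth vectors are the Schwartz functions. The coadjoint orbit $\mathcal O_\ell$ is closed and its Liouville measure is tempered. For a Schwartz function $h$,
$$\operatorname{Tr}\pi_\ell(h)=\int_{\mathcal O_\ell}\widehat{h\circ\exp}.$$
A set of Plancherel measure zero has Lebesgue null preimage in $\mathfrak g^*$. Finally, $\ell\mapsto\pi_\ell$ is continuous for the Fell topology [Ki].

**Proposition 2.2.** *For almost every $\lambda>0$, the following hold.*

1. *The derivative $e'(\lambda)$ exists, and $0<e'(\lambda)<\infty$.*
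2. *As $\delta\to0$, the functions $(2\delta)^{-1}k_{[\lambda-\delta,\lambda+\delta]}$ converge locally uniformly to a function $\kappa_\lambda$.*
3. *For every $\varepsilon>0$ there is a bounded connected open set $O\ni1$ with*
$$\int_O\int_O|\kappa_\lambda(x^{-1}y)|^2\,dx\,dy<\varepsilon^2|O|^2.$$

*Proof.* (1) Fix $\ell\neq0$. For $t>0$, the operator $\pi_{t\ell}(L)$ has discrete spectrum and Schwartz eigenfunctions. Let $f(t)$ be its lowest eigenvalue and $\phi_t$ a corresponding unit eigenfunction.

A polarization for $\ell$ is also one for $t\ell$. We can therefore realize all the $\pi_{t\ell}$ on the same space $L^2(\mathbb R^d)$, with
$$\pi_{t\ell}(Y_i)=A_i+\sqrt{-1}\,t\,a_i.$$
Here the vector field $A_i$ and the polynomial $a_i$ do not depend on $t$. Using $\phi_t$ as a test function gives
$$\sqrt{f(t')}\le\sqrt{f(t)}+C(t)\,|t-t'|,\qquad C(t)^2=\sum_i\|a_i\phi_t\|^2<\infty.$$
So $f$ is upper semicontinuous, and $\sqrt f$ is Lipschitz on each set $\{C\le j\}$. In particular, $f$ maps null sets to null sets.

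The function
$$\operatorname{Tr}\pi_{t\ell}(h_\tau)=t^d\int_{\mathcal O_\ell}\widehat{h_\tau\circ\exp}\,(t\xi)\,d\xi$$
is continuous in $t>0$ and tends to $0$ as $t\to\infty$. Since
$$\exp(-f(t))=\inf_{\tau>0}\big(\operatorname{Tr}\pi_{t\ell}(h_\tau)\big)^{1/\tau},$$
the function $f$ is also lower semicontinuous and tends to infinity. As $t\to0$, the representation $\pi_{t\ell}$ tends to the trivial one. Lower semicontinuity of $\pi\mapsto\|\pi(h_1)\|$ then gives $f(t)\to0$. Hence $f$ takes every positive value.

The monotone function $e$ has a finite derivative almost everywhere. Let $S=\{\lambda>0:e'(\lambda)=0\}$. By differentiation of measures, $e(S)=0$, so $1_S(L)=0$. By Plancherel's theorem, for almost every $\ell$ the operator $\pi_\ell(L)$ has no eigenvalue in $S$. By Fubini's theorem there is $\ell\ne0$ for which $f^{-1}(S)$ is null. Then $S=f(f^{-1}(S))$ is null.

(2) Apply Lebesgue's differentiation theorem to the measures $I\mapsto k_I(g)$, for $g$ in a countable dense set containing $1$. The Lipschitz bound following (4) gives locally uniform convergence.

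(3) Suppose first that $G$ is abelian. In suitable linear coordinates, $\kappa_\lambda$ is the Fourier transform of a uniform measure on a sphere. It vanishes at infinity because $\dim G\ge2$, and a large ball $O$ will do.

Otherwise choose a nonzero central element $Z\in[\mathfrak g,\mathfrak g]$. For a positive definite function $k$, put
$$F_T(k)=T^{-2}\int_0^T\!\!\int_0^Tk(\exp((t-t')Z))\,dt\,dt'\ge0.$$
The positive measure $I\mapsto F_T(k_I)$ has absolutely continuous part $F_T(\kappa_\lambda)\,d\lambda$. Hence
$$\int_IF_T(\kappa_\lambda)\,d\lambda\le F_T(k_I)\longrightarrow0\qquad(T\to\infty).$$
Let $(\rho,\xi)$ be the cyclic representation associated with $\kappa_\lambda$. By the mean ergodic theorem, $\lim_TF_T(\kappa_\lambda)$ is the squared norm of the projection of $\xi$ on the vectors fixed by $\exp(\mathbb RZ)$. By Fatou's lemma, this limit is zero for almost every $\lambda$. For such $\lambda$ there is no nonzero fixed vector, since $Z$ is central and $\xi$ is cyclic.

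Finite dimensional unitary representations of $G$ are trivial on $[G,G]$. So $\rho$ has no finite dimensional subrepresentation, and $\rho\otimes\bar\rho$ has no nonzero invariant vector. The double integral in (3) of the statement equals
$$\Big\|\int_O\rho(y)\xi\otimes\overline{\rho(y)\xi}\,dy\Big\|^2.$$
For $O=B(R_l)$, this is $o(|O|^2)$ by the mean ergodic theorem. ∎

**Vanishing Wronskians.** We use Bony's unique continuation theorem [Bo]: a solution of $(L-\lambda)u=0$ on a connected open set which vanishes on a nonempty open subset vanishes identically. It applies because the $Y_i$ are analytic and bracket generating.

Fix a bounded connected open set $O$. In exponential coordinates, fix a closed Euclidean ball $O'$ containing $\overline O$ in its interior. For a smooth map $w:G\to\mathbb R^q$, put
$$\|w\|_{\rm op}=\sup_{\omega\in\mathbb R^q,\ |\omega|=1}\|\langle w,\omega\rangle\|_{L^2(O)}.$$
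We use the Euclidean norms on $\mathbb R^q$ and $\Lambda^2\mathbb R^q$.

**Lemma 2.3.** *For all $\lambda,\varepsilon>0$ there is a constant $C$, independent of $q$ and $w$, such that*
$$\int_O|w|^2\le\|w\|_{\rm op}^2+\varepsilon\|w\|_{C^3(O')}^2+C\int_O\Big(|(L-\lambda)w|^2+\sum_i|w\wedge Y_iw|\Big).$$

*Proof.* Suppose not. All terms are homogeneous of degree two. So there are maps $w_j:G\to\mathbb R^{q_j}$ with $\|w_j\|_{C^3(O')}=1$ for which the last integral tends to zero and
$$\int_O|w_j|^2-\|w_j\|_{\rm op}^2\ge\varepsilon.$$
After passing to a subsequence, the kernels $\Gamma_j(x,y)=\langle w_j(x),w_j(y)\rangle$ converge in $C^2(O'\times O')$ to a positive definite kernel $\Gamma$. As an operator on $L^2(O)$, it satisfies
$$\operatorname{Tr}\Gamma-\|\Gamma\|\ge\varepsilon.\tag{5}$$

Write $\Gamma(x,y)=\langle w(x),w(y)\rangle$, where $w$ is a map from $O$ to a real Hilbert space $\mathcal H$ whose values span a dense subspace. Since $\Gamma$ is $C^2$, the map $w$ is $C^1$. Each $\Gamma(\cdot,y)$ is annihilated by $L-\lambda$ on $O$. By density, so is $\langle w,\omega\rangle$ for every $\omega\in\mathcal H$. These functions are smooth by hypoellipticity.

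The quantity
$$|w_j\wedge Y_iw_j|^2=|w_j|^2|Y_iw_j|^2-\langle w_j,Y_iw_j\rangle^2$$
is a polynomial in the derivatives of $\Gamma_j$ of order at most two on the diagonal. It therefore converges uniformly, and $w\wedge Y_iw=0$ on $O$.

By (5) there is $x_0\in O$ with $w(x_0)\ne0$. Near $x_0$ we have $Y_i(w/|w|)=0$ for all $i$, so $w/|w|$ is constant near $x_0$ by Chow's theorem. If $\omega\perp w(x_0)$, then $\langle w,\omega\rangle$ vanishes near $x_0$, hence on $O$ by Bony's theorem. Thus $\Gamma$ has rank one, contradicting (5). ∎

*Proof of Theorem B.* Let $\lambda$ be as in Proposition 2.2 and put $\alpha=e'(\lambda)$. We make three choices, in this order.

First choose $O$ such that the kernel $\kappa_\lambda(x^{-1}y)$ has norm less than $10^{-4}\alpha|O|$ in $L^2(O\times O)$.

Next, write $w^g(x)=w(gx)$. By Sobolev's inequality and the boundedness of the operators $DE([0,\lambda+1])$, there is a constant $C_O$, independent of $q$, such that
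$$\int_G\|w^g\|_{C^3(O')}^2\,dg\le C_O\|w\|_{L^2}^2\tag{6}$$
whenever all components of $w$ lie in the range of $E([0,\lambda+1])$. We use Lemma 2.3 with $\varepsilon=|O|/(8C_O)$.

Finally let $\delta>0$ be small, and put $\eta=\delta\min(1,\alpha/4)$. Below, constants $C$ do not depend on $\delta$ or $l$.

Let $\Omega=\Omega_l$ with $l$ large. Suppose that $\Omega$ supports a packing $(u_b)$ at level $\lambda+\eta$ with more than $(e(\lambda)-\eta)|\Omega|$ members. For small $\delta$ we have $e(\lambda)-e(\lambda-\delta)\ge7\alpha\delta/8$. By Lemma 2.1, the span of the packing contains a subspace $V$ of dimension
$$q\ge\alpha\delta|\Omega|/2$$
on which $\|E([0,\lambda-\delta])v\|^2\le(\delta/\lambda)\|v\|^2$. For $v\in V$ we get $\langle(\lambda-L)_+v,v\rangle\le2\delta\|v\|^2$. We also have $\langle(L-\lambda)v,v\rangle\le\delta\|v\|^2$, in the sense of forms. Therefore
$$\langle|L-\lambda|v,v\rangle\le5\delta\|v\|^2\qquad(v\in V).\tag{7}$$

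From now on, let $v:G\to\mathbb R^q$ be a map whose components form an orthonormal basis of $V$. It has the form $\sum_bu_bc_b$ with $c_b\in\mathbb R^q$. At almost every point, $v$ and $Y_iv$ are multiples of the same vector $c_b$. Hence
$$v\wedge Y_iv=0\quad\text{a.e.}\tag{8}$$

Put $J=[\lambda-80\delta,\lambda+80\delta]$ and
$$w=E([\lambda-\sqrt\delta,\lambda+\sqrt\delta])\,v,\qquad z=E(J)\,v,\qquad y=v-w.$$
For small $\delta$, (7) gives
$$\|w-z\|^2\le q/16,\qquad\|y\|^2\le5\sqrt\delta\,q,\qquad\|\nabla y\|^2\le C\sqrt\delta\,q.$$
Also $\|(L-\lambda)w\|^2\le\delta q$. By (8), $w\wedge Y_iw=-y\wedge Y_iv-w\wedge Y_iy$. Consequently
$$\int_G\Big(|(L-\lambda)w|^2+\sum_i|w\wedge Y_iw|\Big)\le C\delta^{1/4}q.\tag{9}$$

We now bound $\|w^g\|_{\rm op}$. If $|\omega|=1$, then $\langle z,\omega\rangle$ is the image of a unit vector under $E(J)$. By left invariance and Proposition 2.2, for small $\delta$,
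$$\|z^g\|_{\rm op}^2\le\|1_OE(J)1_O\|\le160\cdot10^{-4}\alpha\delta|O|.$$
For $g\in\Omega O^{-1}$, we use
$$\|w^g\|_{\rm op}^2\le2\|z^g\|_{\rm op}^2+2\int_{gO}|w-z|^2.$$
For all other $g$, the map $v$ vanishes on $gO$, so $\|w^g\|_{\rm op}^2\le\int_{gO}|y|^2$. Since $|\Omega O^{-1}|\le2|\Omega|\le4q/(\alpha\delta)$ for large $l$,
$$\int_G\|w^g\|_{\rm op}^2\,dg\le\big(0.128+\tfrac18+5\sqrt\delta\big)\,|O|\,q.\tag{10}$$

Apply Lemma 2.3 to $w^g$, integrate over $g$, and divide by $|O|q$. By (6), (9) and (10),
$$1-5\sqrt\delta\le0.128+\tfrac18+5\sqrt\delta+\tfrac18+C\delta^{1/4}.$$
This is false for small $\delta$. ∎

**Comparison with test spaces.** For an open set $U$, let $D(U,t)$ be the largest dimension of a subspace of $C_c^\infty(U)$ on which $\|\nabla f\|^2\le t\|f\|^2$. From now on $\Omega_l=\overline{B(R_l)}$.

We will need smooth cutoff functions. They are obtained from Lipschitz functions of the distance by averaging left translates over a very small neighbourhood of $1$. This does not increase the bound on $|\nabla|$.

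**Corollary 2.4.** *For almost every $t>0$ there is $\gamma>0$ such that, for all large $l$,*
$$D(B(R_l-l/2),t-\gamma)-P(\Omega_l,t+\gamma)\ge\gamma|\Omega_l|.\tag{11}$$

*Proof.* Let $t$ be a continuity point of $e$ at which Theorem B holds with constant $\eta$. Choose $0<\gamma<\min(\eta/4,t/2)$ with $e(t-2\gamma)\ge e(t)-\eta/4$.

Let $\Omega'=\overline{B(R_l-l)}$ and $E=E([0,t-2\gamma])$. The operators $E1_{\Omega'}E$ and $1_{\Omega'}E1_{\Omega'}$ have the same nonzero eigenvalues. Fix a small $\varepsilon>0$. By Lemma 2.1 and (3), for large $l$ the range of $E$ contains a subspace of dimension at least $(e(t)-\eta/2)|\Omega_l|$ on which
$$\int_{\Omega'}|f|^2\ge(1-\varepsilon)\|f\|^2.$$
Take $\chi\in C_c^\infty(B(R_l-l/2))$ equal to $1$ on $\Omega'$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. On this subspace,
$$\|\nabla(\chi f)\|\le(\sqrt{t-2\gamma}+\sqrt\varepsilon)\|f\|,\qquad\|\chi f\|^2\ge(1-\varepsilon)\|f\|^2.$$
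If $\varepsilon$ is small enough, then $D(B(R_l-l/2),t-\gamma)\ge(e(t)-\eta/2)|\Omega_l|$. Theorem B now gives (11). ∎

## 3. Blow-up of a sub-Laplacian

**Scaling maps.** We return to $M$ and write $B(x,r)$ for its Carnot–Carathéodory balls. Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on generators $Y_1,\dots,Y_m$, with a fixed inner product. Let $F$ be the corresponding simply connected group and $\delta_r$ its dilations. Let $\natural$ be the linear map which sends each bracket of length at most $s$ in the $Y_i$ to the same bracket in the $X_i$. Put $\natural_r=\natural\circ\delta_r$.

We use the theorem of Nagel, Stein and Wainger [NSW], in the form given in [SS, Section 7]. The measure $\mu$ is doubling. Moreover, for $x\in M$ and $0<r\le1$ there is an embedding $\Psi_{x,r}$ of the unit ball $B^n\subset\mathbb R^n$ into $B(x,Cr)$, with $\Psi_{x,r}(0)=x$, such that the following hold uniformly in $x$ and $r$.

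- For each $A\in\mathfrak f$, the field $\Psi_{x,r}^*\natural_r(A)$ is bounded in $C^\infty(B^n)$.
- At every point of $B^n$, the resulting linear map $\mathfrak f\to\mathbb R^n$ has a bounded right inverse.
- The density $\Psi_{x,r}^*\mu/\mu(B(x,r))$ is bounded in $C^\infty(B^n)$ and bounded below by a positive constant.

**Limits.** Put
$$\mathfrak h_{x,r}=\{A\in\mathfrak f:\natural_r(A)(x)=0\}.$$
This is a subspace of codimension $n$. Its limits in the Grassmannian, and the corresponding homogeneous spaces, are those considered in [Mo1, Mo2]. We need the following smooth form of convergence.

**Lemma 3.1.** *Suppose that $r_j\to0$, $\rho_j\to\infty$ and $\mathfrak h_{x_j,r_j}\to\mathfrak h$. Then $\mathfrak h$ is a subalgebra. Put $H=\exp\mathfrak h$. Along a subsequence there are open sets $U_j$ exhausting $H\backslash F$, embeddings $\Phi_j:U_j\to B(x_j,\rho_jr_j)$ and constants $b_j>0$ such that, in $C^\infty$ on compact sets,*
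$$\Phi_j^*(r_jX_i)\to Y_i,\qquad b_j\Phi_j^*\mu\to dy.\tag{12}$$
*Here $dy$ is an invariant measure on $H\backslash F$.*

*Proof.* Fix $R\ge1$ and put $\Psi_j=\Psi_{x_j,Rr_j}$. Along a subsequence, the fields $\Psi_j^*\natural_{Rr_j}(A)$ converge smoothly to fields $\beta(A)$, and the normalized densities converge smoothly.

The difference $[\natural_rA,\natural_rA']-\natural_r[A,A']$ is a sum of fixed vector fields multiplied by powers $r^k$ with $k>s$. Each fixed vector field is a $C^\infty(M)$-linear combination of brackets of length at most $s$. Hence these differences tend to zero in the charts $\Psi_j$, and $\beta$ is a homomorphism of Lie algebras. It is transitive, with isotropy algebra $\mathfrak h'=\delta_{1/R}\mathfrak h$ at $0$. In particular $\mathfrak h$ is a subalgebra. Since $\operatorname{div}_\mu(Rr_jX_i)\to0$, the limiting density is invariant.

Thus $\beta$ defines a local right action of $F$. Put $H'=\exp\mathfrak h'$. On a small ball in $(\mathfrak h')^\perp$, consider the maps
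$$A\mapsto H'\exp A\in H'\backslash F,\qquad A\mapsto0\cdot\exp A\in B^n.$$
Both are embeddings on a ball whose radius does not depend on $R$. For the second map, this follows from the uniform bounds above and the inverse function theorem. For the first, it follows from compactness of the Grassmannian and the estimate
$$\log(\exp A\exp(-A'))=A-A'+O\big((|A|+|A'|)\,|A-A'|\big).$$
For the same reasons, the image of the first map contains the projection of a connected neighbourhood $\mathcal U$ of $1$ in $F$ which does not depend on $R$.

We obtain an embedding of the projection of $\mathcal U$ into $B^n$, which sends each $A\in\mathfrak f$ to $\beta(A)$. Compose it with $\delta_{1/R}:H\backslash F\to H'\backslash F$ and with $\Psi_j$. This gives embeddings of the projection of $\delta_R\mathcal U$ into $B(x_j,CRr_j)$ which satisfy (12). Now let $R\to\infty$ and take a diagonal subsequence. ∎

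The limit $H\backslash F$ need not be a group, but we can obtain a group by moving the base point.

**Proposition 3.2.** *Let $x_j\in M$, $r_j\to0$ and $\rho_j\to\infty$. Along a subsequence there are a model group $G$ of dimension $n$, open sets $U_j$ exhausting $G$, and embeddings $\Phi_j:U_j\to B(x_j,\rho_jr_j)$ satisfying (12).*

*Proof.* We may assume that $\mathfrak h_{x_j,r_j}\to\mathfrak h$. Apply Lemma 3.1 with $\rho_j/2$. For $g\in F$, the points $y_j=\Phi_j(Hg)$ satisfy $\mathfrak h_{y_j,r_j}\to\operatorname{Ad}(g^{-1})\mathfrak h$, by (12).

We claim that the closure of the orbit $\operatorname{Ad}(F)\mathfrak h$ contains an ideal. Choose a basis $Z_1,Z_2,\dots$ of $\mathfrak f$ all of whose initial segments span ideals. Put $\mathfrak h_0=\mathfrak h$ and
$$\mathfrak h_a=\lim_{t\to\infty}\operatorname{Ad}(\exp tZ_a)\,\mathfrak h_{a-1}.$$
This limit exists because the Plücker coordinates are polynomials in $t$. It is fixed by $\exp(\mathbb RZ_a)$. It is also fixed by the normal subgroup generated by $Z_1,\dots,Z_{a-1}$, because the fixed point set of a normal subgroup is closed and $F$-invariant. The last term $\mathfrak k$ of this sequence is therefore an ideal.

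By a diagonal argument, along a subsequence there are points $y_j\in B(x_j,\rho_jr_j/2)$ with $\mathfrak h_{y_j,r_j}\to\mathfrak k$. Apply Lemma 3.1 to these points, again with $\rho_j/2$, and take $G=\exp(\mathfrak k)\backslash F$. ∎

**A local gain.** Define $D_r(U,t)$ and $P_r(K,t)$ for subsets of $M$ as we did on $G$, with $\nabla$ replaced by $r\nabla$. Put
$$dm_r(x)=\frac{d\mu(x)}{\mu(B(x,r))}.$$

**Proposition 3.3.** *For every $\varepsilon>0$ there are $R,c,r_0>0$ with the following property. For all $x\in M$ and $r\le r_0$, there are a number $g\ge1$ and a smooth function $\theta:M\to[0,\pi/2]$ supported in $B(x,Rr)$ such that, with*
$$W=r^2|\nabla\theta|^2,\qquad U=\operatorname{int}\{\theta=\pi/2\},\qquad K=\operatorname{supp}\theta,$$
*we have:*

1. *$W\le1$ and $\int W\,dm_r\le\varepsilon g$;*
2. *for all $t\in[1,2]$ outside a set of measure at most $\varepsilon$,*
$$D_r(U,t)-P_r(K,t+c+\|W\|_\infty)\ge g.$$

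*Proof.* Suppose that this fails for $R=j$ and $c=1/j$ at some $(x_j,r_j)$ with $r_j\le1/j$. Apply Proposition 3.2 with $\rho_j=j$. We record three consequences of (12).

First, for a fixed bounded open set $U\subset G$ and $t<t'$,
$$D_{r_j}(\Phi_jU,t')\ge D(U,t)\qquad\text{for large }j.\tag{13}$$
This follows by transporting a finite dimensional test space.

Second, for a fixed compact set $\Omega\subset G$ and fixed $t$,
$$P_{r_j}(\Phi_j\Omega,t)\le P(\Omega,t)\qquad\text{for large }j.\tag{14}$$
Indeed, Hörmander's subelliptic estimate [Ho] gives
$$\|u\|_{H^\sigma}\le C\Big(\|u\|+\sum_i\|\Phi_j^*(r_jX_i)u\|\Big)$$
for $u$ supported in $\Omega$, where $H^\sigma$ is an ordinary Sobolev space with $\sigma>0$. The constants are uniform for a smoothly convergent sequence of systems with bracket generating limit. So any sequence of normalized packings of a fixed size has a subsequence converging in $L^2$. The limits have norm one and their pairwise products vanish. By weak lower semicontinuity of the energy, they form a packing at level $t$. The same compactness shows that $P(\Omega,t)$ and $D(U,t)$ are finite.

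Third, there is $v_0>0$, depending only on the model group, such that for every compact $\Omega$ of positive measure,
$$m_{r_j}(\Phi_j\Omega)\le2|\Omega|/v_0\qquad\text{for large }j.\tag{15}$$
To see this, recall from the proof of Chow's theorem that some map
$$(t_1,\dots,t_n)\mapsto\exp(t_1Y_{i_1})\cdots\exp(t_nY_{i_n})$$
is an embedding on a small closed cube contained in $\{\sum|t_a|<1\}$. Let $2v_0$ be the volume of its image. By left invariance and (12), the corresponding flows of the fields $r_jX_i$ give $b_j\mu(B(\Phi_j(y),r_j))\ge v_0$ for all $y\in\Omega$ and large $j$. This proves (15).

Inequality (11) remains true when $\gamma$ decreases. By Corollary 2.4 we can therefore choose $0<\gamma<1$, a set $T\subset[1,2]$ of measure at least $1-\varepsilon$, and $l_0$ such that (11) holds for all $t\in T$ and $l\ge l_0$. Fix $l\ge l_0$ so large that
$$g:=\gamma|\Omega_l|\ge1,\qquad\frac{200}{l^2}\le\min\Big(\frac\gamma4,\frac{\varepsilon\gamma v_0}2\Big).$$
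Choose a smooth function $\theta_G:G\to[0,\pi/2]$ supported in $\Omega_l$, equal to $\pi/2$ on $B(R_l-l/2)$, with $|\nabla\theta_G|\le10/l$. Let $\theta$ be its transport by $\Phi_j$, extended by zero.

For large $j$ we have $W\le200/l^2$, and (15) gives the first assertion. Apply (13), with $t'=t+\gamma/4$, and (14) at the finitely many points of $(\gamma/4)\mathbb Z\cap[0,3]$. By monotonicity, for large $j$ and all $t\in T$,
$$D_{r_j}(U,t)-P_{r_j}(K,t+\gamma/2)\ge D(B(R_l-l/2),t-\gamma)-P(\Omega_l,t+\gamma)\ge g.$$
Since $1/j+\|W\|_\infty\le\gamma/2$ for large $j$, the second assertion holds too. This contradicts the choice of $(x_j,r_j)$. ∎

## 4. Proof of the nodal bound

Put $r=\Lambda^{-1/2}$ and $\Delta_r=r^2\Delta$. By [JS], the kernel $p_r$ of $\exp(-\Delta_r)$ satisfies
$$p_r(x,x)\le C_0/\mu(B(x,r))\qquad(0<r\le1).\tag{16}$$
In particular $N(2\Lambda)\le C_0\exp(2)\,m_r(M)$.

Given $R$, let $B(x_a,Rr)$, $a\in\mathcal A$, be a maximal family of disjoint balls. The balls of twice the radius cover $M$. By doubling, each of them has $m_r$-measure at most a constant $C(R)$. Hence
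$$\#\mathcal A\ge m_r(M)/C(R)\ge c(R)\,N(2\Lambda)\tag{17}$$
with $c(R)>0$.

*Proof of Theorem A.* We add up the local gains. Localization creates a small potential, whose effect on the counting function we estimate on average over the energy.

Take $R$ and $c$ from Proposition 3.3, and decrease $c$ so that $c\le\min(1/2,\varepsilon/C(R))$. For each $a\in\mathcal A$, let $g_a,\theta_a,W_a,U_a,K_a$ be the objects associated with $(x_a,r)$. Put
$$S=\sum_ag_a\ge\#\mathcal A,\qquad W=\sum_aW_a.$$
Let $N_W(t)$ be the number of eigenvalues of $\Delta_r-W$ which are at most $t$. For $t\in[1,2]$, let $\mathcal A_t$ be the set of indices for which the inequality in the second part of Proposition 3.3 holds. Put $S(t)=\sum_{a\in\mathcal A_t}g_a$.

**Lemma 4.1.** *For $t\in[1,2]$, we have $P((t+c)\Lambda)\le N_W(t+c)-S(t)$.*

*Proof.* In this proof all sums are over $a\in\mathcal A_t$. Put $\theta=\sum\theta_a$ and $W'=\sum W_a$. The IMS localization formula reads
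$$r^2|\nabla(u\cos\theta)|^2+\sum r^2|\nabla(u\sin\theta_a)|^2=r^2|\nabla u|^2+W'u^2.$$
Let $u$ belong to a packing at level $(t+c)\Lambda$. Then at least one of the functions $f=u\cos\theta$, $f=u\sin\theta_a$ is nonzero and satisfies
$$r^2\|\nabla f\|^2\le\int(t+c+W')f^2\,d\mu.$$
Choose one such function for each member of the packing. The chosen functions of the form $u\sin\theta_a$ number at most $P_r(K_a,t+c+\|W_a\|_\infty)$.

Let $p_0$ be the number of chosen functions of the form $u\cos\theta$. They vanish on every $U_a$. Together with test spaces in the sets $U_a$, they span a space of dimension $p_0+\sum D_r(U_a,t)$ on which $\Delta_r-W'\le t+c$. Since $W'\le W$,
$$p_0\le N_W(t+c)-\sum D_r(U_a,t).$$
Adding the two bounds proves the lemma. ∎

**Lemma 4.2.** *The nonnegative function $\zeta(t)=N_W(t+c)-N((t-c)\Lambda)$ satisfies*
$$\int_1^2\zeta(t)\,dt\le C_1\varepsilon S,$$
*where $C_1$ depends only on $C_0$.*

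*Proof.* By the Golden–Thompson inequality,
$$\begin{aligned}
\int_{\mathbb R}\exp(-t)\,\zeta(t)\,dt
&=\exp(c)\operatorname{Tr}\exp(-\Delta_r+W)-\exp(-c)\operatorname{Tr}\exp(-\Delta_r)\\
&\le\int_Mp_r(x,x)\big(\exp(c+W)-\exp(-c)\big)\,d\mu.
\end{aligned}$$
Since $0\le W\le1$ and $c\le1/2$, estimate (16) bounds the last integral by
$$10\,C_0\Big(\int W\,dm_r+c\,m_r(M)\Big).$$
Each of the two terms in parentheses is at most $\varepsilon S$, by Proposition 3.3 and (17). ∎

By Proposition 3.3, $\int_1^2(S-S(t))\,dt\le\varepsilon S$. Hence, outside a subset of $[1,2]$ of measure at most $(2+4C_1)\varepsilon$, we have both
$$S(t)\ge S/2\qquad\text{and}\qquad\zeta(t)\le S/4.$$
For these $t$, Lemma 4.1 and (17) give
$$P((t+c)\Lambda)\le N((t-c)\Lambda)-S/4\le\big(1-c(R)/4\big)\,N((t-c)\Lambda).$$
With $\lambda=t\Lambda$, this implies (2) with the constant $\min(c/2,c(R)/4)$. Since $C_1$ does not depend on $\varepsilon$, Theorem A follows. ∎

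*Proof of Corollary 1.1.* We first show that for every $c>0$ there is $c'>0$ such that
$$N((1+c)\Lambda)-N(\Lambda)\ge c'N(2\Lambda)\qquad\text{for large }\Lambda.\tag{18}$$
By Proposition 2.2, the operator $L$ on any model group has spectrum $[0,\infty)$. Since $C_c^\infty(G)$ is a core for $L$, there is $f\in C_c^\infty(G)$ with
$$\|(L-1-c/2)f\|<(c/2)\|f\|.$$
Arguing by contradiction with Proposition 3.2, we obtain $R$ such that, for small $r$, every ball $B(x,Rr)$ supports a smooth function satisfying the same inequality with $\Delta_r$ in place of $L$. Choose one in each ball of a maximal disjoint family. The inequality holds for every nonzero element of their span. So $\Delta_r$ has at least $\#\mathcal A$ eigenvalues in $(1,1+c)$, and (17) gives (18).

For the first part, Theorem A gives $c>0$ such that, for large $\Lambda$, inequality (2) holds at some $\lambda\in[\Lambda,(1+\varepsilon/2)\Lambda]$. Decrease $c$ so that $(1+c)(1+\varepsilon/2)\le1+\varepsilon$. All eigenvalues in $(\lambda,(1+c)\lambda]$ satisfy $\nu_k\le(1-c)k$. By (18), there are at least $c'N(2\Lambda)$ of them.

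For the second part, apply Theorem A with a small $\varepsilon'$. Divide $[\Lambda,2\Lambda]$ into a fixed number of equal intervals of length less than $c\Lambda$. If an interval contains a point satisfying (2), then all its eigenvalues satisfy $\nu_k\le(1-c)k$. The other intervals have total length at most $\varepsilon'\Lambda$. By the hypothesis on $N$, they contain at most $(C_\alpha\varepsilon'+o(1))N(\Lambda)$ eigenvalues. Summing over dyadic intervals, and using $N(\lambda_k)\sim k$, shows that the exceptional indices have upper density at most $C'_\alpha\varepsilon'$. ∎

**Remark 4.3.** Exceptional energies enter in two places: the differentiation of the spectral measure in Proposition 2.2, and the averaging in Lemma 4.2. A proof of (1) by this method would need a version of each at a prescribed energy.
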